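\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lom}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n_+}
\newcommand{\Ro}{\mathbb{R}^{n,\circ}_+}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\title[Stochastic Kolmogorov systems: a short proof]{A short proof of the coexistence and extinction theorems for stochastic Kolmogorov systems}
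\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hening and Nguyen showed that the fate of $n$ interacting populations in a white noise environment is decided by the invasion rates of the ergodic measures on the boundary of the orthant. If the boundary is repelling, the law of the process converges exponentially fast to a unique interior stationary distribution. If some boundary measures are attracting, populations die out at explicit exponential rates.

We give a short, self-contained proof of these results under the original hypotheses. All of them follow from one pathwise inequality, which holds for all times and for every starting point in the open orthant. Its proof is a Krylov--Bogolyubov argument that needs no tightness, followed by an exponential moment bound for a bounded random variable. The extra growth condition on the noise in the original extinction theorem is not needed.
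\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Whether a community of species can last in a fluctuating environment is usually decided by an invasion test. One lets a subcommunity reach a stationary regime and computes the mean growth rate of each missing species while it is rare. The mathematical basis of this test goes back to the average Lyapunov functions of Hofbauer \cite{H81} and, for random environments, to work such as \cite{CE89}. Diffusions on compact state spaces were treated in \cite{BHS08, SBA11}.

For nondegenerate Kolmogorov systems on the whole orthant, Hening and Nguyen \cite{HN18} proved that a weighted invasion criterion implies exponential ergodicity. They also proved two companion theorems on extinction. Their persistence proof first obtains negative time averages for starting points in a compact part of the boundary. It extends them to nearby points, uniformly over a window of times, and exponentiates them using Bena\"im's log-Laplace method. It then joins this estimate to a second one at infinity, splitting into cases according to a return time. Extinction requires another construction of this kind and a separate study of random occupation measures.

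Later work has gone mainly towards generality. Bena\"im \cite{B18} developed persistence for abstract Markov processes, building on \cite{HN18} when the extinction set is not compact. F\"oldes and Stacy gave a general theory of extinction \cite{FS24} and treated persistence in infinite dimensions \cite{FS26}, and convergence in law in the extinction regime is studied in \cite{BHT26}. N.~Nguyen and D.~Nguyen \cite{NN26} shortened the proof of local extinction. Their pathwise argument is the closest to ours, and it still uses a window of times and a sequence of return times to a compact set. For the Lorenz system, Coti Zelati and Hairer \cite{CZH21} took a different route and corrected the Lyapunov function by the solution of an auxiliary partial differential equation.

The purpose of this paper is to prove the three theorems of \cite{HN18} without dividing the state space into regions. Two observations make this possible.
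\begin{itemize}
\item Vague limits of mean occupation measures are invariant even if the starting points go to infinity and mass is lost. Lost mass does no harm when the function being averaged is negative near infinity. Hence a single time horizon works for \emph{all} starting points.
\item An ergodic measure whose invasion rates do not have the required sign can be handled by a penalty $\psi$ which it charges. The resulting inequality is global, and the penalty is easy to remove afterwards.
\end{itemize}
No time window, return time, tightness argument or auxiliary equation is then needed, and persistence and extinction become applications of the same estimate, Proposition \ref{p:main}. We use nondegeneracy of the noise throughout, and do not aim at the generality of \cite{B18, FS24, NN26}.

The individual tools are not new. The function $U$ below is the logarithm of the Lyapunov function of \cite{HN18}. The weights come from the minimax argument of \cite{SBA11}, and the vanishing of the mean drift under interior invariant measures is used in \cite{SBA11, B18}. Truncating the drift, and adding a large multiple of a function that controls infinity, both appear in \cite{NN26}. Invariance of vague limits is classical \cite[Chapter 12]{MT09}, as is the passage from invariant measures to uniform time averages \cite{S98}. Taking a small exponent to turn a negative mean into a contraction is the idea behind \cite{Haj82} and the log-Laplace method. Duhamel's formula is a standard way to remove a localized damping term, see for instance \cite{GMM17}. What we contribute is the global penalized estimate and the deductions from it. Apart from standard stochastic calculus and ergodic theory we quote three results: positivity of the Dirichlet heat kernel, the minimax theorem for matrices, and Harris' theorem. No result of \cite{HN18} is used.

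Section \ref{s:results} contains the hypotheses and the theorems, and Section \ref{s:examp} an example. The pathwise estimate is proved in Section \ref{s:prep}. It is applied to persistence in Section \ref{s:perm} and to extinction in Section \ref{s:extin}. Three routine lemmas are proved in the Appendix.

\subsection{Notation and Results}\label{s:results}

Let $\mathbf B$ be a standard Brownian motion in $\R^n$, relative to a filtration $(\F_t)$ satisfying the usual conditions. Given an $n\times n$ matrix $\Gamma$, put $(E_1,\dots,E_n)^\top=\Gamma^\top\mathbf B$ and $(\sigma_{ij})=\Gamma^\top\Gamma$. We study
\begin{equation}\label{e:system}
dX_i(t)=X_i(t)f_i(\BX(t))\,dt+X_i(t)g_i(\BX(t))\,dE_i(t),\qquad i=1,\dots,n,
\end{equation}
on $\Rn=[0,\infty)^n$. Its generator is
\[
\Lom=\sum_i x_if_i\,\partial_i+\frac12\sum_{i,j}\sigma_{ij}x_ix_jg_ig_j\,\partial_i\partial_j,
\]
and $P_t$ is its transition kernel. The orthant is the disjoint union of the \emph{open faces}
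\[
\R^{I,\circ}_+=\{\bx\in\Rn: x_i>0\text{ if and only if }i\in I\},\qquad I\subset\{1,\dots,n\},
\]
one of which is the interior $\Ro=(0,\infty)^n$. We write $\|\bx\|=\sum_i|x_i|$, $\ln\bx=(\ln x_i)_i$ and $\nu\varphi=\int\varphi\,d\nu$. The letter $C$ denotes constants that depend neither on time nor on the starting point. Set
\[
h=1+\sum_i\left(|f_i|+g_i^2\right),\qquad \Lambda_i=f_i-\frac{\sigma_{ii}g_i^2}{2},\qquad \Lambda=(\Lambda_1,\dots,\Lambda_n)^\top.
\]
The first assumption is in force everywhere below.

\begin{asp}\label{a.nonde}\leavevmode
\begin{enumerate}
\item The matrix $(g_i(\bx)g_j(\bx)\sigma_{ij})_{i,j}$ is positive definite at each $\bx\in\Rn$.
\item All $f_i$ and $g_i$ are locally Lipschitz on $\Rn$.
\item For some $\bc\in\Ro$ and $\gamma_b>0$, the function $W(\bx)=\ln(1+\bc^\top\bx)$ satisfies
\[
\limsup_{\|\bx\|\to\infty}\left[\Lom W(\bx)+\gamma_bh(\bx)\right]<0.
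\]
\end{enumerate}
\end{asp}

Since
\[
\Lom W=\frac{\sum_ic_ix_if_i}{1+\bc^\top\bx}-\frac{\sum_{i,j}\sigma_{ij}c_ic_jx_ix_jg_ig_j}{2(1+\bc^\top\bx)^2},
\]
this is exactly \cite[Assumption 1.1]{HN18}. We fix any $\delta_0>0$ such that
\begin{equation}\label{e:delta0}
\frac{\delta_0}{2}\sum_{i,j}|\sigma_{ij}g_ig_j|\le\gamma_b\sum_ig_i^2\quad\text{on }\Rn.
\end{equation}
All small constants qualify, and so does the constant called $\delta_0$ in \cite{HN18}.

Let $\CE$ be the set of all ergodic probability measures of $\BX$, and $\M\subset\CE$ the set of those carried by the boundary $\Rn\setminus\Ro$. The point mass $\delta^*$ at the origin belongs to $\M$. By Lemma \ref{l:erg} below, $\CE$ is finite and each $\nu\in\CE$ is carried by one open face, whose index set we call $I_\nu$. The same lemma shows that the invasion rates
\[
\lambda_i(\nu)=\nu\Lambda_i,\qquad \lambda(\nu)=(\lambda_1(\nu),\dots,\lambda_n(\nu))^\top
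\]
are finite for every invariant probability measure $\nu$. We write $\Conv$ for the convex hull.

\begin{asp}\label{a.coexn}
Every $\nu\in\Conv(\M)$ satisfies $\max_i\lambda_i(\nu)>0$.
\end{asp}

The main theorem is the following \cite[Theorem 1.1]{HN18}.

\begin{thm}\label{t:pers}
Under Assumptions \ref{a.nonde} and \ref{a.coexn}, the process $\BX$ has exactly one invariant probability measure $\pi^*$ on $\Ro$. There are $C,\kappa>0$ and a continuous function $V:\Ro\to(0,\infty)$ such that
\[
\|P_t(\bx,\cdot)-\pi^*\|_{TV}\le C(1+V(\bx))e^{-\kappa t},\qquad \bx\in\Ro,\ t\ge0.
\]
\end{thm}

\begin{rmk}
Here is the idea. The drift of $U=aW-\bp^\top\ln\bx$ is negative near infinity if $a$ is large, and it has negative mean under each boundary measure if $\bp$ is well chosen. Under an interior invariant measure its mean is zero. After subtracting a bump function $\psi$ supported in the interior, the mean is negative under \emph{every} invariant measure. It follows that $V=e^{\theta U}$ decays exponentially for the process killed at rate $\theta\psi$. Undoing the killing costs only an additive constant, because $\psi V$ is bounded. This gives the drift condition in Harris' theorem.
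\end{rmk}

For $\mu\in\M$ put $\M_\mu=\{\nu\in\M:I_\nu\subsetneq I_\mu\}$. Let $\M^1$ be the set of $\mu\in\M$ such that
\begin{equation}\label{e:sink}
\max_{j\notin I_\mu}\lambda_j(\mu)<0\qquad\text{and}\qquad\max_{i\in I_\mu}\lambda_i(\nu)>0\ \text{ for all }\nu\in\Conv(\M_\mu).
\end{equation}
The second condition is empty when $\mu=\delta^*$. Put $\M^2=\M\setminus\M^1$.

\begin{asp}\label{a.extn}
The set $\M^1$ is not empty.
\end{asp}

\begin{thm}\label{t:ex}
Under Assumptions \ref{a.nonde} and \ref{a.extn},
\[
\lim_{t\to\infty}\E_\bx\Big(\min_iX_i(t)\Big)^\delta=0\qquad\text{for all }\bx\in\Ro\text{ and }0<\delta<\delta_0.
\]
\end{thm}

To say which species survive, one asks that the remaining boundary measures be repelling.

\begin{asp}\label{a.rep}
Every $\nu\in\Conv(\M^2)$ satisfies $\max_i\lambda_i(\nu)>0$. (This holds vacuously if $\M^2=\emptyset$.)
\end{asp}

Let $\widetilde\Pi_t=\frac1t\int_0^t\delta_{\BX(s)}\,ds$. For $\mu\in\M^1$ consider the event
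\[
\Omega_\mu=\left\{\widetilde\Pi_t\to\mu\text{ weakly and }\frac{\ln X_i(t)}{t}\to\lambda_i(\mu)\text{ for all }i,\text{ as }t\to\infty\right\}.
\]
These events are disjoint and invariant under time shifts.

\begin{thm}\label{t:ex2}
Under Assumptions \ref{a.nonde}, \ref{a.extn} and \ref{a.rep}, for every $\bx\in\Ro$,
\[
\PP_\bx(\Omega_\mu)>0\ \text{ for all }\mu\in\M^1,\qquad\text{and}\qquad\sum_{\mu\in\M^1}\PP_\bx(\Omega_\mu)=1.
\]
\end{thm}

\begin{rmk}
Theorems \ref{t:ex} and \ref{t:ex2} contain \cite[Theorems 1.2 and 1.3]{HN18}. The second of these has the further hypothesis
\begin{equation}\label{e:extra}
\lim_{\|\bx\|\to\infty}\frac{\|\bx\|^{\delta_1}\sum_ig_i^2(\bx)}{h(\bx)}=0\quad\text{for some }\delta_1>0,
\end{equation}
which we do not use. Extinction results under weaker growth conditions were obtained earlier in \cite{FS24, NN26}.
\end{rmk}

\section{Examples}\label{s:examp}

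Many applications can be found in \cite[Section 2]{HN18}. We give one in which \eqref{e:extra} fails.

\begin{example}
Let $r_i>\frac12$ and $b_{ij}>0$, and consider two competitors with
\[
dX_i=X_i(r_i-b_{i1}X_1-b_{i2}X_2)\,dt+X_i\sqrt{1+X_i}\,dB_i,\qquad i=1,2.
\]
With $\bc=(1,1)$, the functions $-\Lom W$, $h$ and $g_1^2+g_2^2$ are all of order $\|\bx\|$ at infinity. Thus Assumption \ref{a.nonde} holds and \eqref{e:extra} does not. Since $\lambda_i(\delta^*)=r_i-\frac12>0$, Theorem \ref{t:pers} in dimension one gives an ergodic measure $\mu_i$ on the $i$th open half-axis. The identity $\lambda_i(\mu_i)=0$ from Lemma \ref{l:erg} determines its mean, and so
\[
\lambda_j(\mu_i)=r_j-\frac12-b_{ji}\,\frac{2r_i-1}{2b_{ii}+1},\qquad j\ne i.
\]
If both of these numbers are positive, Theorem \ref{t:pers} gives coexistence. If $\lambda_j(\mu_i)<0<\lambda_i(\mu_j)$, Theorem \ref{t:ex2} shows that species $j$ dies out almost surely, at rate $\lambda_j(\mu_i)$. If both are negative, exactly one species dies out, and each is the loser with positive probability.
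\end{example}

\section{Invariant measures, Lyapunov exponents and a pathwise estimate}\label{s:prep}

We begin with three standard lemmas, whose proofs are in the Appendix. Note that $|\Lom W|+\sum_i|\Lambda_i|\le Ch$ and $\Lom W\le C-\gamma_bh$ on $\Rn$.

\begin{lm}\label{l:sde}
From each $\bx\in\Rn$, equation \eqref{e:system} has a unique global strong solution, which never leaves the open face containing $\bx$. The solution is a Markov process, and $P_t$ preserves $C_b(\Rn)$. Moreover,
\begin{equation}\label{e:moments}
\gamma_b\,\E_\bx\int_0^th(\BX(s))\,ds\le W(\bx)+Ct,\qquad\sup_{t\ge0}\E_\bx(1+\bc^\top\BX(t))^{\delta_0}<\infty.
\end{equation}
\end{lm}

\begin{lm}\label{l:minor}
Let $I\ne\emptyset$, let $\ell_I$ be Lebesgue measure on $\R^{I,\circ}_+$, and let $t>0$. For each compact $K\subset\R^{I,\circ}_+$ there is $\alpha>0$ such that $P_t(\bx,\cdot)\ge\alpha\,\ell_I(\cdot\cap K)$ for all $\bx\in K$.
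\end{lm}

\begin{lm}\label{l:erg}\leavevmode
\begin{itemize}
\item[(i)] An open face carries at most one invariant probability measure, and such a measure charges every nonempty relatively open subset of the face. These finitely many measures form $\CE$, and every finite invariant measure is a nonnegative linear combination of them.
\item[(ii)] If $\nu\in\CE$, then $\nu h<\infty$, $\nu(\Lom W)=0$, and $\lambda_i(\nu)=0$ for $i\in I_\nu$.
\end{itemize}
\end{lm}

The next lemma is the core of the proof. Its conclusion is uniform over the whole closed orthant.

\begin{lm}\label{l:avg}
Let $G:\Rn\to\R$ be continuous, with $G\le-1$ outside a compact set. Suppose that $G$ is $\nu$-integrable and $\nu G<0$ for every $\nu\in\CE$. Then, for some $\theta>0$,
\[
\sup_{\bx\in\Rn}\E_\bx\exp\left(\theta\sup_{t\ge0}\int_0^tG(\BX(s))\,ds\right)<\infty.
\]
\end{lm}

\begin{proof}
Let $\chi:\Rn\to[0,1]$ be continuous, compactly supported and equal to $1$ on $\{\|\bx\|\le R\}$, and put $\varphi=\chi\,(G+1)$. Since $\CE$ is finite, for large $R$ we have
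\[
G\le\varphi-1\qquad\text{and}\qquad\max_{\nu\in\CE}\nu\varphi<1.
\]
We claim that there is an integer $T\ge1$ with
\begin{equation}\label{e:T}
\sup_{\bx\in\Rn}\frac1T\int_0^TP_s\varphi(\bx)\,ds<1.
\end{equation}
If not, there are points $\bx_k$ for which the measures $m_k=\frac1k\int_0^kP_s(\bx_k,\cdot)\,ds$ satisfy $m_k\varphi>1-\frac1k$. Along a subsequence, $m_k$ converges vaguely on $\Rn$ to a measure $m$ of mass at most $1$, and $m\varphi\ge1$. For $0\le u\in C_c(\Rn)$ the function $P_tu$ is continuous and nonnegative, and $|m_k(P_tu)-m_ku|\le2t\|u\|_\infty/k$. Hence, along the subsequence,
\[
m(P_tu)\le\liminf m_k(P_tu)=\lim m_ku=mu.
\]
Thus $mP_t\le m$. The two sides have the same finite mass, so $m$ is invariant. By Lemma \ref{l:erg}(i), $m\varphi\le\max\{0,\max_{\nu\in\CE}\nu\varphi\}<1$. This contradiction proves \eqref{e:T}.

Put $S_k=\int_0^{kT}(\varphi(\BX(s))-1)\,ds$ and $b=T\|\varphi-1\|_\infty$. Then $|S_1|\le b$, and by \eqref{e:T} there is $\eps>0$ with $\E_\bx S_1\le-\eps$ for all $\bx$. Since $e^y\le1+y+y^2$ for $|y|\le1$, a small $\theta>0$ gives
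\[
\sup_{\bx\in\Rn}\E_\bx e^{\theta S_1}\le1-\theta\eps+\theta^2b^2=:r<1.
\]
The Markov property yields $\E_\bx e^{\theta S_k}\le r^k$. Finally, $\sup_t\int_0^tG(\BX(s))\,ds\le b+\sup_{k\ge0}S_k$, so the expectation in the statement is at most $e^{\theta b}\sum_{k\ge0}r^k$.
\end{proof}

In the following estimate neither $\bp$ nor $\psi$ is required to have a sign.

\begin{prop}\label{p:main}
Let $\bp\in\R^n$ and $\psi\in C_b(\Rn)$ satisfy
\begin{equation}\label{e:cond}
\bp^\top\lambda(\nu)+\nu\psi>0\qquad\text{for all }\nu\in\CE.
\end{equation}
Let $a$ be sufficiently large and put $U(\bx)=aW(\bx)-\bp^\top\ln\bx$. Then there are $\rho,\theta,C>0$ such that, for every starting point $\bx\in\Ro$, almost surely
\begin{equation}\label{e:main}
U(\BX(t))\le U(\bx)+Z-\rho t+\int_0^t\psi(\BX(s))\,ds\qquad\text{for all }t\ge0,
\end{equation}
where $Z$ is a nonnegative random variable with $\E_\bx e^{\theta Z}\le C$.
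\end{prop}

\begin{proof}
Choose $\rho\in(0,1]$ with $2\rho\,\nu h<\bp^\top\lambda(\nu)+\nu\psi$ for all $\nu\in\CE$, and let
\[
G=a\Lom W-\bp^\top\Lambda-\psi+2\rho h.
\]
Since $\nu(\Lom W)=0$, we have $\nu G<0$ for all $\nu\in\CE$, whatever the value of $a$. Outside a compact set $\Lom W\le-\gamma_bh$, while the other terms of $G$ are bounded by a multiple of $h$. So $G\le-h\le-1$ there once $a$ is large, and Lemma \ref{l:avg} applies to $G$.

By It\^o's formula,
\[
U(\BX(t))=U(\bx)+\int_0^t(a\Lom W-\bp^\top\Lambda)(\BX(s))\,ds+M_t,
\]
where
\[
M_t=\sum_i\int_0^t\left(\frac{ac_iX_i(s)}{1+\bc^\top\BX(s)}-p_i\right)g_i(\BX(s))\,dE_i(s).
\]
The expressions in parentheses are bounded, so $\langle M\rangle_t\le C_1\int_0^th(\BX(s))\,ds$ for some constant $C_1>0$. Because $h\ge1$, inequality \eqref{e:main} holds with $Z=Z'+Z''$, where
\[
Z'=\sup_{t\ge0}\int_0^tG(\BX(s))\,ds,\qquad Z''=\sup_{t\ge0}\left(M_t-\rho\int_0^th(\BX(s))\,ds\right).
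\]
Lemma \ref{l:avg} bounds an exponential moment of $Z'$ uniformly in $\bx$. For $\beta=2\rho/C_1$ we have $\beta Z''\le\sup_t(\beta M_t-\frac12\beta^2\langle M\rangle_t)$. The maximal inequality for the supermartingale $\exp(\beta M-\frac12\beta^2\langle M\rangle)$ therefore gives $\PP_\bx\{Z''>y\}\le e^{-\beta y}$. The Cauchy--Schwarz inequality now gives the bound on $\E_\bx e^{\theta Z}$ for small $\theta$.
\end{proof}

Two simple facts will be used with this proposition. The first provides the weights, as in \cite[Lemma 4]{SBA11}. Let $\mathcal N\subset\M$ and $I\subset\{1,\dots,n\}$, and suppose that $\max_{i\in I}\lambda_i(\nu)>0$ for all $\nu\in\Conv(\mathcal N)$. Then there is $\bp$ such that
\begin{equation}\label{e:weights}
p_i>0\ \ (i\in I),\qquad p_i=0\ \ (i\notin I),\qquad\bp^\top\lambda(\nu)>0\ \ (\nu\in\mathcal N).
\end{equation}
This is trivial if $\mathcal N=\emptyset$. Otherwise, von Neumann's minimax theorem for the finite matrix $(\lambda_i(\nu))_{i\in I,\nu\in\mathcal N}$ says that
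\[
\max_{\bp}\min_{\nu\in\mathcal N}\bp^\top\lambda(\nu)=\min_{\nu\in\Conv(\mathcal N)}\max_{i\in I}\lambda_i(\nu),
\]
where $\bp$ ranges over the probability vectors on $I$. The right side is positive, and a small perturbation makes the optimal $p_i$, $i\in I$, positive.

The second concerns the shape of $U$. If all $p_i\ge0$ and $a>\|\bp\|$, then
\begin{equation}\label{e:U}
U=(a-\|\bp\|)W+\sum_ip_i(W-\ln x_i),\qquad W-\ln x_i\ge\max\{\ln c_i,-\ln x_i\}.
\end{equation}
Hence $U$ is bounded below. If all $p_i>0$, its sublevel sets are compact subsets of $\Ro$.

\section{Persistence}\label{s:perm}

We use Harris' theorem in the form given in \cite[Theorem 1.2]{HM11}. Let $P$ be a Markov kernel and $V\ge0$ a finite measurable function with $PV\le\frac12V+C_0$. Suppose that, for some $R>4C_0$, the measures $P(\bx,\cdot)$ with $V(\bx)\le R$ all dominate one nonzero measure. Then $P$ has a unique invariant probability measure $\pi$, and $\|P^k(\bx,\cdot)-\pi\|_{TV}\le C(1+V(\bx))r^k$ for some $r<1$.

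\begin{proof}[Proof of Theorem \ref{t:pers}]
Take $\bp$ from \eqref{e:weights} with $\mathcal N=\M$ and $I=\{1,\dots,n\}$. Let $\psi\ge0$ be any nonzero continuous function with compact support in $\Ro$. Condition \eqref{e:cond} holds for $\nu\in\M$ by the choice of $\bp$. If $\CE$ also contains an interior measure $\nu$, then $\lambda(\nu)=0$ and $\nu\psi>0$ by Lemma \ref{l:erg}, so \eqref{e:cond} holds for it too.

Apply Proposition \ref{p:main} with $a>\|\bp\|$ and put $V=e^{\theta U}$. Exponentiating \eqref{e:main} gives
\begin{equation}\label{e:killed}
\E_\bx\left[V(\BX(t))\,e^{-\theta\int_0^t\psi(\BX(v))dv}\right]\le Ce^{-\theta\rho t}V(\bx),\qquad\bx\in\Ro,\ t\ge0.
\end{equation}
Multiply the identity
\[
1=e^{-\theta\int_0^t\psi(\BX(v))dv}+\theta\int_0^t\psi(\BX(s))\,e^{-\theta\int_s^t\psi(\BX(v))dv}\,ds
\]
by $V(\BX(t))$ and take expectations. By \eqref{e:killed} and the Markov property at time $s$,
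\begin{equation}\label{e:drift}
\begin{aligned}
P_tV(\bx)&\le Ce^{-\theta\rho t}V(\bx)+C\theta\int_0^te^{-\theta\rho(t-s)}\,\E_\bx\left[(\psi V)(\BX(s))\right]ds\\
&\le Ce^{-\theta\rho t}V(\bx)+\frac{C}{\rho}\sup_{\Ro}(\psi V).
\end{aligned}
\end{equation}
The supremum is finite because $\psi$ has compact support in $\Ro$.

Choose $T>0$ with $Ce^{-\theta\rho T}\le\frac12$. The sublevel sets of $V$ are compact in $\Ro$ by \eqref{e:U}, so Lemma \ref{l:minor} supplies the minorization, and Harris' theorem applies to $P_T$ on $\Ro$. Let $\pi^*$ be the unique invariant probability measure of $P_T$ there. Each $\pi^*P_t$ is also $P_T$-invariant, and hence equals $\pi^*$. So $\pi^*$ is the unique invariant probability measure of $\BX$ on $\Ro$. Since $\|P_t(\bx,\cdot)-\pi^*\|_{TV}$ is nonincreasing in $t$, the geometric bound at the times $kT$ extends to all $t$.
\end{proof}

\begin{rmk}
The law of large numbers in \cite[Theorem 4.1]{HN18} follows as usual. Given $\varphi\in L^1(\pi^*)$, let $v(\bx)$ be the $\PP_\bx$-probability that $\frac1t\int_k^t\varphi(\BX(s))\,ds\to\pi^*\varphi$ for some integer $k$. This event is shift invariant, and $\pi^*v=1$ by Birkhoff's theorem. Hence $v(\bx)=P_tv(\bx)\to1$ for every $\bx\in\Ro$. One may take $k=0$ whenever the integral from $0$ is finite, for example if $\varphi$ is locally bounded.
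\end{rmk}

\section{Extinction}\label{s:extin}

We now put the penalty away from an attracting face, so that it vanishes as long as the process stays near that face.

\begin{lm}\label{l:trap}
Let $\mu\in\M^1$. There is a relatively open set $O_\mu\subset\Rn$ containing $\R^{I_\mu,\circ}_+$ such that $\PP_\bx(\Omega_\mu)\ge\frac12$ for all $\bx\in O_\mu\cap\Ro$. Moreover, $\inf_{\bx\in K}\PP_\bx(\Omega_\mu)>0$ for every compact $K\subset\Ro$.
\end{lm}

\begin{proof}
Write $I=I_\mu$, and let $J\neq\emptyset$ be its complement. By \eqref{e:sink} we may take $\bp$ from \eqref{e:weights} with $\mathcal N=\M_\mu$. Put
\[
\psi_0(\bx)=\min\Big\{1,\Big(\sum_{j\in J}x_j-1\Big)^+\Big\},\qquad\tau=\inf\Big\{t\ge0:\sum_{j\in J}X_j(t)\ge1\Big\}.
\]
By Lemma \ref{l:erg}, each $\nu\in\CE$ is of one of three kinds:
\begin{itemize}
\item $\nu=\mu$, and then $\bp^\top\lambda(\nu)=0=\nu\psi_0$;
\item $\nu\in\M_\mu$, and then $\bp^\top\lambda(\nu)>0=\nu\psi_0$;
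\item $I_\nu$ meets $J$, and then $\nu\psi_0>0$.
\end{itemize}
Let $\bq\in\R^n$ and $\varphi\in C_b(\Rn)$ be such that
\begin{equation}\label{e:admissible}
\bq^\top\lambda(\mu)<\mu\varphi.
\end{equation}
Choosing first $N_1$ and then $N_2$ large, we see that the vector $N_1\bp-\bq$ and the function $\varphi+N_2\psi_0$ satisfy \eqref{e:cond}. Apply Proposition \ref{p:main} to them with $a>N_1\|\bp\|$. The resulting function is $U=U_0+\bq^\top\ln\bx$, where $U_0=aW-N_1\sum_{i\in I}p_i\ln x_i$. On the set $D=\{\bx\in\Rn:x_i>0\text{ for }i\in I\}$, the function $U_0$ is continuous and, by \eqref{e:U}, bounded below. Put $R=U_0-\inf_DU_0$. Since $\psi_0(\BX(s))=0$ for $s<\tau$, inequality \eqref{e:main} gives, for $\bx\in\Ro$,
\begin{equation}\label{e:face}
\bq^\top\ln\BX(t)\le\bq^\top\ln\bx+R(\bx)+Z+\int_0^t\varphi(\BX(s))\,ds\qquad\text{for all finite }t\le\tau.
\end{equation}
Here $R$ and $Z$ depend on $(\bq,\varphi)$, but $\tau$ does not. We make three choices of $(\bq,\varphi)$, writing $\mathbf e_i$ for the coordinate vectors.

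First take $\bq=\mathbf e_j$ with $j\in J$, and $\varphi=0$. Condition \eqref{e:admissible} holds because $\lambda_j(\mu)<0$. We get $X_j(t)\le x_je^{R_j(\bx)+Z_j}$ for $t\le\tau$. Choose $y$ so large that $\PP_\bx\{\max_{j\in J}Z_j\le y\}\ge\frac12$ for all $\bx\in\Ro$, and set
\[
O_\mu=\Big\{\bx\in D:\sum_{j\in J}x_je^{R_j(\bx)+y}<1\Big\}.
\]
This set is relatively open and contains $\R^{I,\circ}_+$. If $\bx\in O_\mu\cap\Ro$ and $\max_jZ_j\le y$, then $\sum_{j\in J}X_j(t)<1$ for all finite $t\le\tau$, which forces $\tau=\infty$. Thus $\PP_\bx\{\tau=\infty\}\ge\frac12$.

Next take $\bq=\pm\mathbf e_i$, for any $i$, and the constant function $\varphi=\pm\lambda_i(\mu)+\eps$. Divide \eqref{e:face} by $t$, let $t\to\infty$, and then let $\eps\downarrow0$ along a sequence. This shows that $t^{-1}\ln X_i(t)\to\lambda_i(\mu)$ almost surely on $\{\tau=\infty\}$.

Finally take $\bq=0$ and $\varphi=\pm(u-\mu u)+\eps$, with $u\in C_c(\Rn)$. In the same way, $\widetilde\Pi_tu\to\mu u$ almost surely on $\{\tau=\infty\}$. Letting $u$ run through a countable dense set gives $\widetilde\Pi_t\to\mu$ vaguely, and hence weakly, since $\mu$ is a probability measure. So $\{\tau=\infty\}\subset\Omega_\mu$ up to a null set, and the first assertion follows.

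For the second, let $B$ be a closed ball of positive radius in $O_\mu\cap\Ro$. By shift invariance, $\PP_\bx(\Omega_\mu)\ge\frac12P_1(\bx,B)$. Lemma \ref{l:minor}, applied to $K\cup B$, bounds the right side below on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Fix $\mu\in\M^1$ and a compact $K\subset\Ro$. On $\Omega_\mu$ some coordinate tends to $0$, so $\BX(t)\notin K$ for all large $t$. By the Markov property,
\[
\PP_\bx\{\BX(t)\in K\}\,\inf_{\by\in K}\PP_\by(\Omega_\mu)\le\PP_\bx\big(\{\BX(t)\in K\}\cap\Omega_\mu\big)\longrightarrow0.
\]
Lemma \ref{l:trap} then gives $\PP_\bx\{\BX(t)\in K\}\to0$. Apply this to $K=\{\by:\min_iy_i\ge\eps,\ \|\by\|\le1/\eps\}$ for small $\eps$. Together with the second bound in \eqref{e:moments}, it shows that $\min_iX_i(t)\to0$ in probability. The same bound makes $(\min_iX_i(t))^\delta$, $t\ge0$, uniformly integrable for $\delta<\delta_0$.
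\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex2}]
Positivity is part of Lemma \ref{l:trap}. Let $O=\bigcup_{\mu\in\M^1}O_\mu$ and $\Omega^*=\bigcup_{\mu\in\M^1}\Omega_\mu$. Choose $0\le\psi\in C_b(\Rn)$ with $\{\psi>0\}=O$. Then $\nu\psi>0$ for $\nu\in\M^1$, and by Lemma \ref{l:erg}(i) the same would hold for an interior $\nu\in\CE$. Take $\bp$ from \eqref{e:weights} with $\mathcal N=\M^2$ and $I=\{1,\dots,n\}$. For large $N$, the pair $(\bp,N\psi)$ satisfies \eqref{e:cond}.

Apply Proposition \ref{p:main} with $a>\|\bp\|$. Since $U$ is bounded below, \eqref{e:main} forces $\int_0^\infty\psi(\BX(s))\,ds=\infty$ almost surely. As $O$ is open and the paths are continuous, $\BX(t)\in O$ for arbitrarily large rational $t$. At these times, Lemma \ref{l:trap} gives
\[
\PP_\bx(\Omega^*\mid\F_t)=\PP_{\BX(t)}(\Omega^*)\ge\tfrac12.
\]
By L\'evy's zero--one law, the left side converges almost surely to the indicator of $\Omega^*$. Hence $\PP_\bx(\Omega^*)=1$.
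\end{proof}

\appendix
\section{Proofs for Lemmas in Section 3}

\begin{proof}[Proof of Lemma \ref{l:sde}]
Extend $f_i,g_i$ to locally Lipschitz functions on $\R^n$. There is a unique strong solution up to an explosion time, and until then
\[
X_i(t)=x_i\exp\left(\int_0^t\Lambda_i(\BX(s))\,ds+\int_0^tg_i(\BX(s))\,dE_i(s)\right).
\]
So the solution stays in its open face. Let $\eta_k=\inf\{t:\|\BX(t)\|\ge k\}$. From $\Lom W\le C-\gamma_bh$ we get
\[
\E_\bx W(\BX(t\wedge\eta_k))+\gamma_b\,\E_\bx\int_0^{t\wedge\eta_k}h(\BX(s))\,ds\le W(\bx)+Ct.
\]
As $W\ge0$ and $W\to\infty$ at infinity, $\PP_\bx\{\eta_k\le t\}\to0$ locally uniformly in $\bx$. Thus there is no explosion, and the first bound in \eqref{e:moments} holds. By truncation, the Markov property and the continuity of $P_tu$ for $u\in C_b(\Rn)$ follow from the globally Lipschitz case.

By \eqref{e:delta0}, outside a compact set we have
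\[
\Lom e^{\delta_0W}\le\delta_0e^{\delta_0W}\Big(\Lom W+\frac{\delta_0}{2}\sum_{i,j}|\sigma_{ij}g_ig_j|\Big)\le-\delta_0\gamma_be^{\delta_0W}.
\]
Hence $\Lom e^{\delta_0W}\le C-\delta_0\gamma_be^{\delta_0W}$ everywhere. It\^o's formula for $e^{\delta_0\gamma_bt+\delta_0W(\BX(t))}$, stopped at $\eta_k$, and Fatou's lemma give the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:minor}]
Choose a bounded smooth domain $D\supset K$ in $\R^{I,\circ}_+$ whose closure lies in that face. On $\overline D$, the generator of the process in the face is uniformly elliptic and has Lipschitz coefficients. For such an operator, the diffusion killed on leaving $D$ has at time $t$ a transition density that is continuous and strictly positive on $D\times D$. This density is the Green function of the parabolic Dirichlet problem; see \cite[Chapter 3, Theorem 16 and its corollary]{F64}. Let $\alpha$ be its minimum on $K\times K$.
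\end{proof}

\begin{proof}[Proof of Lemma \ref{l:erg}]
(i) The face $\{0\}$ is trivial, so let $\nu$ be an invariant probability measure on $\R^{I,\circ}_+$ with $I\ne\emptyset$. Lemma \ref{l:minor} gives $\nu=\nu P_1\ge\alpha\,\nu(K)\,\ell_I(\cdot\cap K)$ for compact $K$ in the face, so $\ell_I\ll\nu$. Thus $\nu$ charges open subsets of the face, and two such measures cannot be mutually singular.

Suppose that $\nu'\ne\nu$ is another one. The measure $m=(\nu-\nu')^+$ satisfies $mP_t\ge\nu-\nu'$, hence $mP_t\ge m$. The masses agree, so $m$ is invariant. The same holds for $(\nu-\nu')^-$. These two measures are nonzero and mutually singular, which is impossible. The remaining claims follow because each open face is invariant, so that the restriction of an invariant measure to a face is again invariant.

(ii) By invariance and \eqref{e:moments}, for all $N,t>0$,
\[
\nu(h\wedge N)=\int\frac1t\int_0^tP_s(h\wedge N)(\bx)\,ds\,\nu(d\bx)\le\int N\wedge\frac{W(\bx)/t+C}{\gamma_b}\,\nu(d\bx).
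\]
Letting $t\to\infty$ and then $N\to\infty$ gives $\nu h\le C/\gamma_b$.

Now let $u=W$, or $u=\ln x_i$ with $i\in I_\nu$, and start $\BX$ with law $\nu$. The drift and the quadratic variation rate of $u(\BX)$ are bounded by $Ch(\BX)$. Hence $\Delta=u(\BX(1))-u(\BX(0))$ is integrable, with mean $\nu(\Lom u)$. If $u$ is replaced by its truncation at the levels $\pm N$, the corresponding difference has mean zero by stationarity, and is bounded in absolute value by $|\Delta|$. Dominated convergence gives $\nu(\Lom u)=0$. Since $\Lom\ln x_i=\Lambda_i$, this completes the proof.
\end{proof}

\begin{thebibliography}{GMM17}

\bibitem[Ben18]{B18} M. Bena\"im, \emph{Stochastic persistence}, arXiv:1806.08450.

\bibitem[BHS08]{BHS08} M. Bena\"im, J. Hofbauer and W. H. Sandholm, \emph{Robust permanence and impermanence for stochastic replicator dynamics}, J. Biol. Dyn. \textbf{2} (2008), 180--195.

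\bibitem[BHT26]{BHT26} M. Bena\"im, L. Hahn and O. Tough, \emph{Stochastic extinction: convergence in distribution}, arXiv:2611.34034.

\bibitem[CE89]{CE89} P. L. Chesson and S. Ellner, \emph{Invasibility and stochastic boundedness in monotonic competition models}, J. Math. Biol. \textbf{27} (1989), 117--138.

\bibitem[CZH21]{CZH21} M. Coti Zelati and M. Hairer, \emph{A noise-induced transition in the Lorenz system}, Comm. Math. Phys. \textbf{383} (2021), 2243--2274.

\bibitem[Fri64]{F64} A. Friedman, \emph{Partial differential equations of parabolic type}, Prentice-Hall, 1964.

\bibitem[FS24]{FS24} J. F\"oldes and D. Stacy, \emph{Stochastic extinction, an average Lyapunov function approach}, arXiv:2407.19606.

\bibitem[FS26]{FS26} J. F\"oldes and D. Stacy, \emph{Stochastic persistence in infinite dimensions}, arXiv:2601.19145.

\bibitem[GMM17]{GMM17} M. P. Gualdani, S. Mischler and C. Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017).

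\bibitem[Haj82]{Haj82} B. Hajek, \emph{Hitting-time and occupation-time bounds implied by drift analysis with applications}, Adv. in Appl. Probab. \textbf{14} (1982), 502--525.

\bibitem[HM11]{HM11} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. \textbf{63}, Birkh\"auser, 2011, 109--117.

\bibitem[HN18]{HN18} A. Hening and D. H. Nguyen, \emph{Coexistence and extinction for stochastic Kolmogorov systems}, Ann. Appl. Probab. \textbf{28} (2018), 1893--1942; arXiv:1704.06984.

\bibitem[Hof81]{H81} J. Hofbauer, \emph{A general cooperation theorem for hypercycles}, Monatsh. Math. \textbf{91} (1981), 233--240.

\bibitem[MT09]{MT09} S. Meyn and R. L. Tweedie, \emph{Markov chains and stochastic stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem[NN26]{NN26} N. N. Nguyen and D. H. Nguyen, \emph{Stochastic extinction with relaxed boundedness conditions}, arXiv:2604.20435.

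\bibitem[SBA11]{SBA11} S. J. Schreiber, M. Bena\"im and K. A. S. Atchad\'e, \emph{Persistence in fluctuating environments}, J. Math. Biol. \textbf{62} (2011), 655--683.

\bibitem[Sch98]{S98} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations \textbf{148} (1998), 334--350.

\end{thebibliography}
\end{document}
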